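\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\Box$\medskip}

\begin{document}

\title{Quantum Friction on a Finite--Level Atom Moving along a Surface -- Proof of the Cubic Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unitary dynamics of a finite--level atom moving with constant velocity $v$ along an Ohmic surface at zero temperature. For a small but fixed coupling, we prove that the friction force converges at large times, independently of the initial state, and we determine its behavior as $v\to0$. The force is linear in $v$ exactly when the atom at rest carries a static moment. For an atom with inversion symmetry it equals $-cv^3+o(v^3)$, where $c>0$ is an explicit quadratic form in the dressed static polarizability. The cubic law had previously been derived for harmonic oscillators, at low orders of perturbation theory, or from assumptions on the steady state.
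\end{abstract}

\section{Introduction}

A neutral atom sliding above a dissipative surface is slowed down even at zero temperature. In the frame of the atom, the Doppler effect gives negative frequencies to some modes of the surface, which can then be excited out of the vacuum. The resulting drag is called quantum friction \cite{Pendry,Review}. The dependence of the stationary force $F(v)$ on a small velocity $v$ has long been disputed. Our goal is to determine it (i) for an atom with finitely many levels, and (ii) from the Schr\"odinger equation at fixed coupling $\lambda$, taking first $t\to\infty$ and then $v\to0$.

Scheel and Buhmann \cite{SB} obtained a force linear in $v$ from a Markov approximation, and Barton \cite{Barton} found the same law by time--dependent perturbation theory. Intravaia, Behunin and Dalvit \cite{IBD} argued that the stationary force is at most of order $v^3$, and attributed the discrepancy to the algebraic tail of the dipole correlations. Their general argument presupposes a steady state whose power spectrum can be expanded in $v$. Milonni \cite{Milonni} objected that the cubic law comes from replacing the atom with a linear oscillator. Later calculations support the cubic law in two settings. One is fourth--order perturbation theory, for times shorter than the atomic lifetimes \cite{Launch}. The other is the exactly solvable oscillator \cite{LTE,Rolling}, which is used in \cite{Thermo} in the absence of a proof that a steady state exists. A recent linear response treatment is \cite{Micro}. To our knowledge, the law has not been proved for any atom with nonlinear internal dynamics.

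We give such a proof in Theorem \ref{main} and Corollary \ref{dichotomy}. The atom has an arbitrary finite number of levels, and the surface models include the near--field model of \cite{Barton,Launch}. As in those works, the trajectory is prescribed. The coupling has to be small, but it does not depend on $v$. This is the main difficulty: an error of order $\lambda^nv$, for any $n$, would dominate the cubic term.

The proof has three parts. First, we approximate the correlations of the field by a sum of exponentials. The approximate dynamics is a semigroup on an enlarged space, namely the hierarchy of Tanimura and Kubo \cite{TK}. Its generator has the structure of a complex--translated Liouvillean \cite{JP}, and we bound the semigroup uniformly in time by Kato's reduction to the resonance subspaces, as in \cite{BP}. Second, we restore the remaining correlations by a tree expansion that converges uniformly in time and in $v$. It yields the exact tail of the atomic correlations at times of order $1/v$. Third, this tail fixes the low--frequency power spectrum only up to an affine function, whose constant term could produce a linear force. We eliminate that function by combining positivity with the energy balance.

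The closest mathematical work is that of De Roeck and Kupiainen \cite{DK1,DK2}. They prove convergence to a steady state for weakly coupled systems with integrable reservoir correlations. The convergence statement in Theorem \ref{main} (i) is of that kind, and we claim little novelty for it. We also use their idea that conservation of the trace controls the expansion. What is new here is the asymptotics of the steady state at frequencies of order $v$ (Propositions \ref{tail} and \ref{spectrum}) and the resulting force. The limiting spectrum has the form found for the oscillator in \cite{IBD}. Its equilibrium counterpart is known in physics as the Shiba relation \cite{SW}.

Section \ref{model} describes the model and Section \ref{results} states the results. The proofs occupy Section \ref{proofs}. Section \ref{appendix} collects two standard tools and evaluates the friction coefficient for a half--space.

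\begin{notation}\mbox{}\newline
The letters $C,c$ denote positive constants that may change from line to line and never depend on $v$ or on time. Scalar products are antilinear in the first argument, and $\hbar=1$. Real and imaginary parts of matrices are taken entrywise. We write $X:Y=\sum_{j,l}X_{jl}Y_{jl}=\Tr(X^TY)$. If $X\geq c\mathbf 1$ and $Y\geq0$, then $c\Tr Y\leq X:Y\leq\|X\|\Tr Y$.
\end{notation}

\section{The atom--surface microscopic model}\label{model}

\subsection{The surface as a reservoir of bosons}

Let $\mathfrak h:=L^2(\R^+\times\R,\dd\omega\,\dd k;\mathfrak k)$. Here $\omega$ is the frequency, $k$ is the wave number in the direction of motion, and the separable Hilbert space $\mathfrak k$ carries the other quantum numbers. On the symmetric Fock space $\mathcal F$ over $\mathfrak h$, we denote the vacuum by $\Omega$, the number operator by $\mathrm N$, and the fields by $\Phi(f):=a(f)+a^*(f)$. Form factors $g_1,\dots,g_K\in\mathfrak h$ define the nonnegative $K\times K$ matrix
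\[
J(\omega,k)_{jl}:=\langle g_j(\omega,k),g_l(\omega,k)\rangle_{\mathfrak k}\,,
\]
which we extend by zero to $\omega<0$.

\begin{assumption}[Ohmic surface]\label{ohmic}\mbox{}\newline
\emph{(a)} For every $k$, $J(\cdot,k)\in C^2([0,\infty))$, $J(0,k)=0$, and
\[
\|\partial_\omega^nJ(\omega,k)\|\leq C(1+\omega)^{-3}\e^{-c|k|},\qquad n=0,1,2.
\]
\emph{(b)} The right derivative $W(k):=\partial_\omega J(0,k)\geq0$ satisfies $W(-k)=W(k)^T$.\newline
\emph{(c)} The matrices $\bar W:=\int W(k)\dd k$ and $\bar J(\omega):=\int J(\omega,k)\dd k$, $\omega>0$, are positive definite.
\end{assumption}

The standard example is the electric near field at height $z$ above a half--space \cite{Barton,Launch}. There $K=3$, $\mathfrak k=L^2(\R,\dd k_2)$, $\mathbf k=(k,k_2)$ and, in Gaussian units,
\begin{equation}\label{example}
(g_1,g_2,g_3)=\Big(\frac{\Im\mathrm R(\omega)}{2\pi^2|\mathbf k|}\Big)^{1/2}\e^{-z|\mathbf k|}\,(-ik,-ik_2,-|\mathbf k|),
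\end{equation}
where $\mathrm R$ is the reflection coefficient. Assumption \ref{ohmic} holds for Drude and Lorentz media, for which $\Im\mathrm R(\omega)$ is a positive multiple of $\omega/((\omega^2-\omega_S^2)^2+\gamma_S^2\omega^2)$ with $\omega_S,\gamma_S>0$.

\subsection{The atom}

The atom is given by self--adjoint operators $H_\at,Q_1,\dots,Q_K$ on $\mathbb C^d$, $d\geq2$. In the example, the $\lambda Q_j$ are the components of the dipole moment.

\begin{assumption}[Decay of excited levels]\label{decay}\mbox{}\newline
The lowest eigenvalue of $H_\at$ is $0$. It is simple, with unit eigenvector $\varphi_0$. For every eigenvector $\varphi$ with eigenvalue $E>0$, there is $j$ such that $\mathbf 1[H_\at<E]Q_j\varphi\neq0$.
\end{assumption}

With $\pi^\perp:=\mathbf 1[H_\at>0]$, the static polarizability of the bare atom is the matrix
\begin{equation}\label{bare}
(\chi_\at)_{jl}:=2\Re\langle\pi^\perp Q_j\varphi_0,H_\at^{-1}\pi^\perp Q_l\varphi_0\rangle .
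\end{equation}
Assumption \ref{decay}, applied to the first excited level, shows that $\chi_\at\neq0$.

We call the atom \emph{inversion symmetric} if some unitary operator commutes with $H_\at$ and anticommutes with every $Q_j$. The two--level atom of \cite{IBD} and the $1s$--$2p$ atom of \cite{Launch} are examples.

\subsection{Interaction and force}

If the atom has lateral position $x$, the Hamiltonian on $\mathbb C^d\otimes\mathcal F$ is
\[
H_\at+\dd\Gamma(\omega)+\lambda\sum_jQ_j\Phi(\e^{-ikx}g_j),\qquad\lambda\in\R,
\]
and the lateral force is minus its derivative in $x$. We set $x=vt$ and pass to the moving frame by the unitary $\e^{ivt\,\dd\Gamma(k)}$. With $\nu:=\omega-vk$, the Hamiltonian and the force become
\begin{equation}
H_v:=H_\at+\dd\Gamma(\nu)+\lambda V,\qquad V:=\sum_jQ_j\Phi(g_j),\qquad\mathfrak F:=\lambda\sum_jQ_j\Phi(ikg_j).
\end{equation}
Assumptions \ref{ohmic} and \ref{decay} are in force throughout the paper.

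\section{Microscopic Dynamics and the Friction Law}\label{results}

For $v>0$ the operator $H_v$ is not bounded below. Its unitary group is constructed from the Dyson series, see Section \ref{appendix}. Let $\psi\in\mathrm{Dom}(\mathrm N^{1/2})$ be a unit vector, and put $\psi_t:=\e^{-itH_v}\psi$ and $Q_j(t):=\e^{itH_v}Q_j\e^{-itH_v}$. We are interested in the limits
\begin{align}
(m_v)_j&:=\lim_{s\to\infty}\langle\psi,Q_j(s)\psi\rangle,\label{lim1}\\
G_v(t)_{jl}&:=\lim_{s\to\infty}\langle\psi,Q_j(s+t)Q_l(s)\psi\rangle-(m_v)_j(m_v)_l,\label{lim2}\\
F(v)&:=\lim_{t\to\infty}\langle\psi_t,\mathfrak F\psi_t\rangle .\label{lim3}
\end{align}
The vector $m_v\in\R^K$ is the static moment of the atom. The dressed static polarizability of the atom \emph{at rest} is defined by Kubo's formula
\begin{equation}\label{kubo}
\chi_\lambda:=-2\int_0^\infty\Im G_0(t)\,\dd t .
\end{equation}
Finally, for a real symmetric matrix $\chi$, let
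\begin{equation}\label{Lambda}
\Lambda(\chi):=\frac{\pi}{12}\int_{\R^2}(k+k')^4\,\Tr\big(W(k)^T\chi W(k')\chi\big)\,\dd k\,\dd k' .
\end{equation}

\begin{theorem}[Law of quantum friction]\label{main}\mbox{}\newline
There are $\lambda_0,v_0>0$ such that the following holds for every fixed $\lambda$ with $0<|\lambda|\leq\lambda_0$.\newline
\emph{(i)} For $v\in[0,v_0]$, the limits (\ref{lim1})--(\ref{lim3}) exist and do not depend on $\psi$, and $G_v$ is integrable. Moreover, $F(v)\leq0$ for $v>0$, and $m_v\to m_0$ as $v\to0$.\newline
\emph{(ii)} As $v\searrow0$,
\begin{equation}\label{law}
F(v)=-2\pi\lambda^2\int_0^\infty k\,\langle m_v,J(vk,k)m_v\rangle\,\dd k-\lambda^4\Lambda(\chi_\lambda)\,v^3+o(v^3).
\end{equation}
\emph{(iii)} The matrix $\chi_\lambda$ is real, symmetric and nonnegative, $\Lambda(\chi_\lambda)>0$, and $\chi_\lambda\to\chi_\at$ as $\lambda\to0$.
\end{theorem}

The first term of (\ref{law}) is the classical drag on a rigid moment $m_v$. The second is due to fluctuations.

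\begin{corollary}[Linear versus cubic friction]\label{dichotomy}\mbox{}\newline
For $0<|\lambda|\leq\lambda_0$,
\[
\lim_{v\searrow0}\frac{F(v)}{v}=-\pi\lambda^2\int_\R k^2\langle m_0,W(k)m_0\rangle\,\dd k ,
\]
which vanishes if and only if $m_0=0$. If the atom is inversion symmetric, then
\[
\lim_{v\searrow0}\frac{F(v)}{v^3}=-\lambda^4\Lambda(\chi_\lambda)<0 .
\]
\end{corollary}

Any lateral acceleration of finite duration preserves $\mathrm{Dom}(\mathrm N^{1/2})$. Hence $F(v)$ does not depend on how the atom was launched.

Consider the half--space (\ref{example}) and an inversion symmetric atom with isotropic bare polarizability $\lambda^2\chi_\at=\alpha\mathbf 1$. Let $\mathrm R_1:=(\Im\mathrm R)'(0)$. By the computation in Section \ref{appendix},
\begin{equation}\label{halfspace}
\lim_{v\searrow0}\frac{F(v)}{v^3}=-\frac{9}{128\pi}\,\frac{\alpha^2\mathrm R_1^2}{z^{10}}\,(1+o(1))\qquad(\lambda\to0).
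\end{equation}
The leading constant agrees with the fourth--order two--photon power of \cite{Barton,Launch}. It also agrees with the sum of the translational and rotational forces on an isotropic oscillator \cite{Rolling}.

\section{Technical Proofs}\label{proofs}

Sections \ref{sfree}--\ref{sbalance} construct the steady state and express the force through its power spectrum. Sections \ref{stail}--\ref{spol} analyze this spectrum at low frequencies. The results are assembled in Section \ref{sfinal}.

\subsection{Correlations of the free field}\label{sfree}

For $b\in\{1,k,\nu\}$ and $v\in[0,1]$, let
\[
\mathcal C_v^b(t):=\int b\,\e^{-it(\omega-vk)}J(\omega,k)\,\dd\omega\,\dd k,\qquad\mathcal C_v:=\mathcal C_v^1 .
\]
Then $\mathcal C^b_v(-t)=\mathcal C^b_v(t)^*$ and $\partial_t\mathcal C_v=-i\mathcal C_v^\nu$.

\begin{lemma}[Decay and scaling]\label{free}\mbox{}\newline
One has $\|\mathcal C_v^b(t)\|\leq C(1+|t|)^{-2}$. As $v\searrow0$, $\mathcal C_v\to\mathcal C_0$ in $L^1$ and, for $\tau>0$ and $s\in\R$,
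\[
v^{-2}\mathcal C_v(\tau/v+s)\to\mathcal C_\infty(\tau):=-\tau^{-2}\int\e^{ik\tau}W(k)\,\dd k .
\]
\end{lemma}

\begin{proof}
The function $f=bJ(\cdot,k)$ vanishes at $0$. Together with its first two derivatives, it is bounded by $C(1+\omega)^{-2}\e^{-c|k|}$. Two integrations by parts give
\[
\int_0^\infty\e^{-it\omega}f\,\dd\omega=-t^{-2}\Big(f'(0)+\int_0^\infty\e^{-it\omega}f''\,\dd\omega\Big).
\]
The assertions follow from dominated convergence and the Riemann--Lebesgue lemma.
\end{proof}

\subsection{A damped reference dynamics}

Let $\mathfrak X$ be the space of $d\times d$ matrices with the Hilbert--Schmidt norm. On $\mathfrak X$, define $\mathfrak L_\at:=-i[H_\at,\cdot\,]$ and
\[
\mathsf Q_j\rho:=Q_j\rho,\qquad\mathsf E_{(j,+)}\rho:=-iQ_j\rho,\qquad\mathsf E_{(j,-)}\rho:=i\rho Q_j,\qquad\mathsf D_j:=\mathsf E_{(j,+)}+\mathsf E_{(j,-)} .
\]
Let $q\geq1$ bound the norms of all $\mathsf Q_j,\mathsf E_a,\mathsf D_j$, where $a$ runs over the pairs $(l,\pm)$.

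A \emph{kernel} is a family $r=(r_{ja})$ of functions in $L^1(\R^+)$. We put $|r|:=\sum_{j,a}|r_{ja}|$ and $\|r\|_1:=\int|r|$. The physical kernel $\xi_v$ is
\[
(\xi_v)_{j,(l,+)}:=(\mathcal C_v)_{jl},\qquad(\xi_v)_{j,(l,-)}:=\overline{(\mathcal C_v)_{jl}} .
\]
A \emph{reference kernel} is a finite sum $\xi^{\rm ref}_{ja}(t)=\sum_{\mu=1}^{\mu_0}\beta_{ja\mu}\e^{-\mu t}$ with complex coefficients. Reference kernels are dense in $L^1$, by the substitution $x=\e^{-t}$ and the Weierstrass theorem.

Given $\xi^{\rm ref}$, let $\mathcal F_{\rm aux}$ be the Fock space of finitely many bosonic modes $b_{j\mu}$, with vacuum $\Omega_{\rm aux}$. On $\mathfrak X\otimes\mathcal F_{\rm aux}$, define
\[
\mathcal G_\lambda:=\mathfrak L_\at-\mathcal N+\lambda\mathcal V,\qquad
\mathcal N:=\sum_{j,\mu}\mu\,b_{j\mu}^*b_{j\mu},\qquad
\mathcal V:=\sum_{j,\mu}\Big(\mathsf D_jb_{j\mu}+\sum_a\beta_{ja\mu}\mathsf E_ab_{j\mu}^*\Big).
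\]
Since $\mathcal V$ is $\mathcal N^{1/2}$--bounded, $\mathcal G_\lambda$ is a holomorphic family of type A and generates an analytic semigroup $T(t)$. The bounded functional $\ell:=\Tr\otimes\langle\Omega_{\rm aux},\cdot\,\rangle$ satisfies
\begin{equation}\label{trace}
\ell\,\mathsf D_j=0,\qquad\ell\,\mathcal G_\lambda=0,\qquad\ell\,T(t)=\ell .
\end{equation}

\begin{proposition}[Spectral gap]\label{gap}\mbox{}\newline
There are $M\geq1$ and $\gamma,\delta_1>0$, independent of $\xi^{\rm ref}$, with the following property. If $\|\xi^{\rm ref}-\xi_0\|_1\leq\delta_1$ and $\lambda\neq0$ is small enough, depending on $\xi^{\rm ref}$, then there is a vector $\Psi$ with $\ell(\Psi)=1$ such that $P:=\Psi\,\ell(\cdot)$ satisfies
\[
\|P\|\leq M,\qquad\|T(t)\|\leq M,\qquad\|T(t)-P\|\leq M\e^{-\gamma\lambda^2t}\qquad(t\geq0).
\]
\end{proposition}

\begin{proof}
\textbf{1.} Let $\mathcal P_\epsilon$ be the orthogonal projection onto $\ker(\mathfrak L_\at+i\epsilon)$. For a kernel $r$, put
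\[
\mathfrak L[r]:=\sum_{\epsilon,j,a}\int_0^\infty r_{ja}(t)\,\mathcal P_\epsilon\mathsf D_j\e^{t(\mathfrak L_\at+i\epsilon)}\mathsf E_a\mathcal P_\epsilon\,\dd t .
\]
Then $\|\mathfrak L[r]\|\leq q^2\|r\|_1$. The operator $\mathfrak L[\xi_0]$ is the Davies generator at zero temperature \cite{Davies}:
\[
\mathfrak L[\xi_0]\rho=-i[H',\rho]+2\pi\sum_{\epsilon>0}\sum_{j,l}\bar J(\epsilon)_{jl}\Big(Q_{l\epsilon}\rho Q_{j\epsilon}^*-\tfrac12\{Q_{j\epsilon}^*Q_{l\epsilon},\rho\}\Big).
\]
Here $H'$ is self--adjoint and commutes with $H_\at$, and $Q_{l\epsilon}:=\sum_E\mathbf 1[H_\at=E-\epsilon]Q_l\mathbf 1[H_\at=E]$. By Assumptions \ref{ohmic} (c) and \ref{decay},
\[
\mathfrak L[\xi_0]^*H_\at=-2\pi\sum_{\epsilon>0}\epsilon\sum_{j,l}\bar J(\epsilon)_{jl}Q_{j\epsilon}^*Q_{l\epsilon}\leq-cH_\at .
\]
So $\e^{\tau\mathfrak L[\xi_0]}$ drives every density matrix to $|\varphi_0\rangle\langle\varphi_0|$. Thus $0$ is an algebraically simple eigenvalue, and all other eigenvalues have negative real part.

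By Cauchy's formula on fixed contours, there are $M_1,\gamma,\delta_1>0$ such that every $\mathfrak L$ with $\|\mathfrak L-\mathfrak L[\xi_0]\|\leq2q^2\delta_1$ has a rank--one Riesz projection $\mathfrak p$ satisfying
\begin{equation}\label{davies}
\|\mathfrak p\|\leq M_1,\qquad\|\e^{\tau\mathfrak L}(1-\mathfrak p)\|\leq M_1\e^{-\gamma\tau}\qquad(\tau\geq0).
\end{equation}

\noindent\textbf{2.} Fix $\xi^{\rm ref}$. The operator $\mathcal G_0$ is normal. It acts as $\mathfrak L_\at$ on $\mathfrak X\otimes\Omega_{\rm aux}\equiv\mathfrak X$, and its spectrum on the complement has real part at most $-1$. For small $\lambda$, let $\Pi_{\lambda,\epsilon}$ be the Riesz projection of $\mathcal G_\lambda$ near $-i\epsilon$, and let $\Pi_\lambda:=\sum_\epsilon\Pi_{\lambda,\epsilon}$.

The bound $|\langle x,\mathcal Vx\rangle|\leq C\|x\|\|\mathcal N^{1/2}x\|$ gives $\|T(t)\|\leq\e^{C\lambda^2t}$. Since $\|\mathcal V\e^{t\mathcal G_0}\|\leq Ct^{-1/2}$ on $(0,1]$, Duhamel's formula gives $\|T(1)-\e^{\mathcal G_0}\|\leq C|\lambda|$. For small $\lambda$ we therefore have $\|T(1)(1-\Pi_\lambda)\|\leq\e^{-1/2}$, $\|1-\Pi_\lambda\|\leq2$, and $\|T(t)\|\leq2$ on $[0,1]$. Hence
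\begin{equation}\label{fast}
\|T(t)(1-\Pi_\lambda)\|\leq7\e^{-t/2}.
\end{equation}

\noindent\textbf{3.} One has $\Pi_0\mathcal V\Pi_0=0$ and
\[
\Pi_{0,\epsilon}\mathcal V(-i\epsilon-\mathcal G_0)^{-1}\mathcal V\Pi_{0,\epsilon}
=\sum_{j,a,\mu}\beta_{ja\mu}\mathcal P_\epsilon\mathsf D_j(\mu-i\epsilon-\mathfrak L_\at)^{-1}\mathsf E_a\mathcal P_\epsilon
=\mathfrak L[\xi^{\rm ref}]\mathcal P_\epsilon .
\]
The operator $U:=\sum_\epsilon\Pi_{\lambda,\epsilon}\Pi_{0,\epsilon}+(1-\Pi_\lambda)(1-\Pi_0)=1+O(\lambda)$ satisfies $U\Pi_{0,\epsilon}=\Pi_{\lambda,\epsilon}U$. By (\ref{kato}),
\[
T(t)\Pi_\lambda=U\e^{t\mathfrak L_\at}\e^{\lambda^2t\mathfrak L}\Pi_0U^{-1},
\]
where $\mathfrak L=\mathfrak L[\xi^{\rm ref}]+O(\lambda)$ commutes with $\mathfrak L_\at$. For small $\lambda$, (\ref{davies}) applies to $\mathfrak L$, and $\|U^{\pm1}\|\leq2$. With $P:=U\mathfrak p\Pi_0U^{-1}$ and (\ref{fast}), we obtain $\|P\|\leq4M_1$ and
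\[
\|T(t)-\e^{\zeta t}P\|\leq(4M_1+7)\e^{-\gamma\lambda^2t}
\]
for some $\zeta\in\mathbb C$. By (\ref{trace}), $\e^{\zeta t}\ell P\to\ell\neq0$ as $t\to\infty$. This forces $\zeta=0$ and $\ell P=\ell$. Since $P$ has rank one, it has the stated form. Take $M:=8M_1+7$.
\end{proof}

We now fix the parameters, in the following order. Let
\[
\delta:=\min\{\delta_1,\ \gamma/(80M^2q^2)\}.
\]
Choose $\xi^{\rm ref}$ with $\|\xi^{\rm ref}-\xi_0\|_1\leq\delta/4$. Choose $v_0\in(0,1]$ with $\|\xi_v-\xi_0\|_1\leq\delta/4$ for $v\leq v_0$. The remainder $r_v:=\xi_v-\xi^{\rm ref}$ then satisfies
\begin{equation}\label{remainder}
\|r_v\|_1\leq\delta/2,\qquad|r_v|(t)\leq A_0(1+t)^{-2},
\end{equation}
with $A_0$ independent of $v$ and $\lambda$. Finally, choose $\lambda_0\leq1$ such that Proposition \ref{gap} applies for $0<|\lambda|\leq\lambda_0$, and put $\kappa:=\gamma\lambda^2/2$.

\subsection{Tree expansion around the reference dynamics}\label{stree}

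A \emph{vertex} is a pair $(B,t)$, where $t\in\R$ and $B$ is an operator on $\mathfrak X$ with $\|B\|\leq q$. The weight of a set $\Gamma$ of vertices with times $t_1>\dots>t_N$ is
\[
w(\Gamma):=\ell\big(B_1T(t_1-t_2)B_2\cdots T(t_{N-1}-t_N)B_N\Psi\big).
\]
A \emph{chord} $\mathfrak c$ consists of an upper end $(\mathsf D_j,u)$ and a lower end $(\mathsf E_a,s)$, with $s<u$. We write $r(\mathfrak c):=r_{ja}(u-s)$. The symbol $\int\dd\mathfrak c$ stands for the sum over $j,a$ and the integral over $s<u$. For a set $\mathbf B$ of $p\geq1$ vertices with distinct times, define
\begin{equation}\label{series}
\langle\mathbf B\rangle_r:=\sum_{n\geq0}\frac{\lambda^{2n}}{n!}\int w(\mathbf B\cup\mathfrak c_1\cup\dots\cup\mathfrak c_n)\prod_{i=1}^nr(\mathfrak c_i)\,\dd\mathfrak c_i .
\end{equation}
This expression is invariant under time translations. Semicolons denote the associated cumulants. For example, $\langle x;y\rangle_r=\langle x\,y\rangle_r-\langle x\rangle_r\langle y\rangle_r$.

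If the latest vertex of $\Gamma=\mathbf B\cup\mathfrak c_1\cup\dots\cup\mathfrak c_n$ is not in $\mathbf B$, it is an upper end, and $w(\Gamma)=0$ by (\ref{trace}). The remaining configurations are called \emph{diagrams} over $\mathbf B$. Each diagram is a forest with roots $\mathbf B$, according to two rules:
\begin{itemize}
\item The parent of a lower end is the upper end of the same chord.
\item The parent of an upper end is the next later vertex. The time interval between these two is called a \emph{gap}.
\end{itemize}
Let $\Delta(\Gamma)$ be the total length of the gaps. Since $P\mathsf D_j=0$, we have $T(t)\mathsf D_j=(T(t)-P)\mathsf D_j$. Therefore
\begin{equation}\label{weight}
|w(\Gamma)|\leq(Mq)^{p+2n}\e^{-2\kappa\Delta(\Gamma)} .
\end{equation}
We keep half of this decay in reserve, and define a positive measure on diagrams with $n$ chords by
\[
\dd\mu_{\mathbf B,n}:=\frac{(\lambda Mq)^{2n}}{n!}\,\e^{-\kappa\Delta}\prod_{i=1}^n|r(\mathfrak c_i)|\,\dd\mathfrak c_i .
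\]

\begin{lemma}[Forest bound]\label{forest}\mbox{}\newline
Let $\|r\|_1\leq\delta$. For every nonnegative function $Y$ of the forest and its edge lengths,
\[
\int Y\,\dd\mu_{\mathbf B,n}\leq2^p\,10^{-n}\max_{\rm forests}\mathbb E\,Y .
\]
Under $\mathbb E$ the $2n$ edge lengths are independent. The gaps have density $\kappa\e^{-\kappa x}$, and the chord lengths have density $|r|/\delta+(1-\|r\|_1/\delta)\mathbf 1_{[0,1]}$.
\end{lemma}

\begin{proof}
Different upper ends have different parents. Hence there are at most $n!\binom{2n+p}{n}\leq n!\,2^{2n+p}$ forests. For a fixed forest, use the edge lengths as integration variables, which has Jacobian one, and extend each of them to $\R^+$. The resulting integral is at most
\[
\frac1{n!}\Big(\frac{\lambda^2M^2q^2\delta}{\kappa}\Big)^n\,\mathbb E\,Y\leq\frac{40^{-n}}{n!}\,\mathbb E\,Y .
\]
Summing over the forests gives the claim.
\end{proof}

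In particular, (\ref{series}) converges absolutely for $\|r\|_1\leq\delta$, and $|\langle\mathbf B\rangle_r|\leq2(2Mq)^p$. We shall use three further consequences.
\begin{itemize}
\item[(P1)] If the latest vertex of $\mathbf B$ carries some $\mathsf D_j$, then $\langle\mathbf B\rangle_r=0$.
\item[(P2)] The map $\zeta\mapsto\langle\mathbf B\rangle_{r+\zeta r'}$ is analytic for $\|r\|_1+|\zeta|\|r'\|_1<\delta$. Its derivative at $0$ is the absolutely convergent integral $\lambda^2\int r'(\mathfrak c)\langle\mathbf B\cup\mathfrak c\rangle_r\,\dd\mathfrak c$.
\item[(P3)] By Cauchy's estimate, $r\mapsto\langle\mathbf B\rangle_r$ is Lipschitz continuous in $L^1$ on $\|r\|_1\leq\delta/2$.
\end{itemize}

\begin{proposition}[Clustering]\label{cluster}\mbox{}\newline
Let $\|r\|_1\leq\delta$. The constants below do not depend on $r$, $\lambda$, $A$ or $L$.\newline
\emph{(i)} If $|r|(s)\leq A(1+s)^{-2}$, then two vertices $x,y$ at time distance $t>0$ satisfy
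\[
|\langle x;y\rangle_r|\leq C(1+\lambda^2t)^{-5}+C(1+A)\lambda^{-2}(1+t)^{-2}.
\]
\emph{(ii)} If $r$ is supported in $[0,L]$ with $L\geq\max\{1,2/\kappa\}$, then any $p\in\{2,3,4\}$ vertices whose times have diameter $t$ satisfy
\[
|\langle x_1;\dots;x_p\rangle_r|\leq C\e^{-t/(3L)} .
\]
\end{proposition}

\begin{proof}
\textbf{1.} Let $\mathbf B$ and $\mathbf B'$ be disjoint and nonempty, with at most four vertices in total. We claim that
\begin{equation}\label{twoforests}
|\langle\mathbf B\cup\mathbf B'\rangle_r-\langle\mathbf B\rangle_r\langle\mathbf B'\rangle_r|
\leq C\sum_{n,n'}\iint N\e^{-\kappa\,\mathrm{dist}(\Gamma,\Gamma')}\,\dd\mu_{\mathbf B,n}(\Gamma)\,\dd\mu_{\mathbf B',n'}(\Gamma'),
\end{equation}
where $N:=|\Gamma|+|\Gamma'|$ and the distance is taken between the two finite sets of times.

A diagram over $\mathbf B\cup\mathbf B'$ splits into the trees $\Gamma$ rooted in $\mathbf B$ and the trees $\Gamma'$ rooted in $\mathbf B'$. These are diagrams over $\mathbf B$ and $\mathbf B'$, with the same parents as before. A pair $(\Gamma,\Gamma')$ arises in this way exactly when no vertex of one lies in a gap of the other. Call such pairs compatible. After distributing the chord labels between $\Gamma$ and $\Gamma'$, the difference in (\ref{twoforests}) is the integral over all pairs, with the chord factors of (\ref{series}), of
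\begin{equation}\label{integrand}
\mathbf 1[\text{compatible}]\,w(\Gamma\cup\Gamma')-w(\Gamma)w(\Gamma').
\end{equation}

For an incompatible pair, some gap has length at least $\mathrm{dist}(\Gamma,\Gamma')$. The decay kept in reserve in (\ref{weight}) then supplies the required factor.

For a compatible pair, cut the time--ordered set $\Gamma\cup\Gamma'$ into maximal runs of vertices from the same diagram. Let $\tilde w$ be the product of the weights of these runs. We obtain $\tilde w$ from $w(\Gamma\cup\Gamma')$ by replacing $T$ with $P=\Psi\ell$ between successive runs. We also obtain $\tilde w$ from $w(\Gamma)w(\Gamma')$ by making this replacement on each interval of one diagram that contains a vertex of the other. There are at most $2N$ replacements in all. Each concerns an interval that is not a gap and has length at least $\mathrm{dist}(\Gamma,\Gamma')$. By telescoping and Proposition \ref{gap}, (\ref{integrand}) is bounded in modulus by
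\[
2N(Mq)^N\e^{-2\kappa(\Delta(\Gamma)+\Delta(\Gamma')+\mathrm{dist}(\Gamma,\Gamma'))}.
\]
This proves (\ref{twoforests}).\smallskip

\noindent\textbf{2.} For (i), bound $\e^{-\kappa\,\mathrm{dist}(\Gamma,\Gamma')}$ by the sum of $\e^{-\kappa|s-s'|}$ over the times $s$ of $\Gamma$ and $s'$ of $\Gamma'$. For fixed forests, $|s-s'|=|t-X|$, where $X$ is a signed sum of distinct edge lengths. The expectation $\mathbb E\,\e^{-\kappa|t-X|}$ equals $2/\kappa$ times the density at $t$ of $X+X'$, where $X'$ is independent with density $\frac\kappa2\e^{-\kappa|x|}$.

The sum $X+X'$ has at most $N$ independent terms. Each has a density bounded by the decreasing function
\[
h(|x|):=C\kappa(1+\kappa|x|)^{-5}+C(1+A)(1+|x|)^{-2}.
\]
If the sum equals $t$, one term has modulus at least $t/N$. So its density at $t$ is at most $Nh(t/N)\leq N^6h(t)$. By Lemma \ref{forest}, powers of $N$ are summable in (\ref{twoforests}), and (i) follows.\smallskip

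\noindent\textbf{3.} For (ii), split the vertices into groups $\mathbf B$ and $\mathbf B'$ such that $\mathbf B$ is later than $\mathbf B'$ by at least $t/3$. Descendants are earlier than their roots. Hence $\mathrm{dist}(\Gamma,\Gamma')\geq t/3-\Sigma$, where $\Sigma$ is the total edge length of $\Gamma$.

Now $\kappa\geq2/L$ and the chords have length at most $L$, so $\mathbb E\,\e^{\Sigma/L}\leq(2\e)^n$. As $2\e<10$, (\ref{twoforests}) is at most $C\e^{-t/(3L)}$. The same holds for subsets of $\mathbf B$ and $\mathbf B'$. The cumulant is a fixed polynomial in bounded moments, and it vanishes when all moments factorize between the two groups. This gives (ii).
\end{proof}

\subsection{Convergence to the steady state}

Operators on $\mathfrak X$ act boundedly on trace--class operators on $\mathbb C^d\otimes\mathcal F$, through the first tensor factor. Let $\mathcal U_t\varrho:=\e^{-itH_v}\varrho\,\e^{itH_v}$.

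\begin{proposition}[Steady state]\label{steady}\mbox{}\newline
Let $v\in[0,v_0]$ and $\mathbf B=\{(B_i,t_i)\}_{i=1}^p$ with $t_1>\dots>t_p$. For every trace--class $\varrho$,
\begin{equation}\label{conv}
\lim_{s\to\infty}\Tr\big(B_1\,\mathcal U_{t_1-t_2}B_2\cdots B_p\,\mathcal U_{t_p+s}\,\varrho\big)=\langle\mathbf B\rangle_{r_v}\Tr\varrho .
\end{equation}
\end{proposition}

\begin{proof}
The span of the vectors $\e^{it\nu}g_j$, together with its orthogonal complement, spans a dense subspace of $\mathfrak h$. By uniform boundedness, it suffices to take $\varrho=\rho\otimes|\mathrm{Exp}\,f\rangle\langle\mathrm{Exp}\,f'|\,\e^{-\langle f',f\rangle}$, with exponential vectors of elements $f,f'$ of this subspace. By Lemma \ref{free}, the mean fields
\[
h_j(u):=\langle\e^{iu\nu}g_j,f\rangle+\langle f',\e^{iu\nu}g_j\rangle
\]
are then integrable.

Expand the trace in (\ref{conv}) in its Dyson series, starting at time $-s$, and apply Wick's theorem. A field acting from the left comes with $\mathsf E_{(j,+)}$, and a field acting from the right comes with $\mathsf E_{(j,-)}$. A contraction between times $u>u'$ equals $\mathcal C_v(u-u')_{jl}$ if the earlier field acts from the left, and the complex conjugate otherwise. It does not depend on the side of the later field. Summing over that side gives a chord with factor $\lambda^2\xi_v(\mathfrak c)$. An uncontracted field gives a vertex $(\mathsf D_j,u-s)$ with factor $\lambda h_j(u)$, $u>0$. Between vertices the atom evolves by the unitary $\e^{t\mathfrak L_\at}$, so the series converges absolutely for finite $s$.

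Write $\xi_v=\xi^{\rm ref}+r_v$, and sum the $\xi^{\rm ref}$--chords with all other vertices fixed. By Wick's theorem in $\mathcal F_{\rm aux}$, where $b_{j\mu}$ and $b_{j\mu}^*$ contract to $\e^{-\mu t}$, this sum is the Dyson series in $\mathcal V$ of
\[
w_s(\Gamma):=\ell\big(B_1T(t_1-t_2)\cdots B_NT(t_N+s)(\rho\otimes\Omega_{\rm aux})\big).
\]
Here $\Gamma$ is the set of the fixed vertices. We set $w_s(\Gamma):=0$ if $t_N<-s$. The trace in (\ref{conv}) thus equals
\begin{equation}\label{coherent}
\sum_{m\geq0}\frac{\lambda^m}{m!}\sum_{j_1,\dots,j_m}\int_{(\R^+)^m}\Big\langle\mathbf B\cup\{(\mathsf D_{j_i},u_i-s)\}_{i=1}^m\Big\rangle_{r_v,s}\ \prod_{i=1}^mh_{j_i}(u_i)\,\dd u_i ,
\end{equation}
where $\langle\cdot\rangle_{r,s}$ is (\ref{series}) with $w_s$ in place of $w$.

The weight $w_s$ obeys (\ref{weight}) up to a constant factor. So the bracket in (\ref{coherent}) is at most $C(2Mq)^{p+m}$, and we may take the limit at fixed $m$ and $u_i$.

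For $m=0$, we have $w_s(\Gamma)\to w(\Gamma)\Tr\rho$, and dominated convergence gives $\langle\mathbf B\rangle_{r_v}\Tr\rho$.

For $m\geq1$ and large $s$, consider the latest additional vertex, at time $y=\max_iu_i-s$. The next later vertex belongs to a tree rooted in $\mathbf B$. Its time is therefore at least $t_p-\Sigma$, where $\Sigma$ is the total edge length. Since $P\mathsf D_j=0$, the bound (\ref{weight}) gains the factor $\min\{1,\e^{-2\kappa(t_p-\Sigma-y)}\}$. This tends to zero for fixed edge lengths. By Lemma \ref{forest} and dominated convergence, the bracket tends to zero.
\end{proof}

Choosing the $B_i$ to be left multiplications, we see that the limits (\ref{lim1}) and (\ref{lim2}) exist for every unit vector $\psi$ and do not depend on it. For $t>0$,
\[
G_v(t)_{jl}=\langle(\mathsf Q_j,t);(\mathsf Q_l,0)\rangle_{r_v},\qquad G_v(-t)=G_v(t)^* .
\]
By (P3), $m_v\to m_0$. By (\ref{remainder}) and Proposition \ref{cluster} (i),
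\begin{equation}\label{Gbound}
\|G_v(t)\|\leq C(1+\lambda^2|t|)^{-5}+C\lambda^{-2}(1+|t|)^{-2},
\end{equation}
with $C$ independent of $\lambda$. The function $G_v$ is of positive type and bounded uniformly in $v$ and $\lambda$. Hence the power spectrum
\[
S_v(x):=\frac1{2\pi}\int_\R\e^{ixt}G_v(t)\,\dd t
\]
is a continuous nonnegative matrix function, and $\int\Tr S_v\leq C$ uniformly in $v$ and $\lambda$.

\subsection{The force and the energy balance}\label{sbalance}

The next formulas are known in the physics literature under the hypothesis of a steady state \cite{IBD,Thermo}.

\begin{lemma}[Balance equations]\label{balance}\mbox{}\newline
For $v\in[0,v_0]$, the limit (\ref{lim3}) exists, and
\begin{align}
F(v)&=-2\pi\lambda^2\int_0^\infty k\langle m_v,J(vk,k)m_v\rangle\,\dd k-2\pi\lambda^2\int k\,J(\omega,k):S_v(vk-\omega)\,\dd\omega\,\dd k,\label{force}\\
0&=\int(\omega-vk)\,J(\omega,k):S_v(vk-\omega)\,\dd\omega\,\dd k .\label{energy}
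\end{align}
\end{lemma}

\begin{proof}
For $b\in\{1,k,\nu\}$, put
\[
X^b(t):=\sum_{j,l}\int_0^t\mathcal C_v^b(t-s)_{jl}\langle Q_j(t)\psi,Q_l(s)\psi\rangle\,\dd s .
\]
This function is bounded. By Lemma \ref{free}, Proposition \ref{steady} and Fourier inversion,
\begin{align}
\lim_{t\to\infty}2\Re X^b(t)&=\int_\R\mathcal C_v^b(t):\big(m_vm_v^T+G_v(t)\big)\dd t\notag\\
&=2\pi\int\langle m_v,(bJ)(vk,k)m_v\rangle\,\dd k+2\pi\int b\,J(\omega,k):S_v(vk-\omega)\,\dd\omega\,\dd k .\label{flux}
\end{align}
The pull--through formula (\ref{pull}) gives
\[
\langle\psi_t,\mathfrak F\psi_t\rangle=2\lambda\Re\sum_j\langle Q_j(t)\psi,a(ik\e^{it\nu}g_j)\psi\rangle-2\lambda^2\Re X^k(t).
\]
The first term tends to zero, because $k\e^{it\nu}g_j\to0$ weakly and $\psi\in\mathrm{Dom}(\mathrm N^{1/2})$. This proves (\ref{force}).

Now take $\psi=\varphi_0\otimes\Omega$ and consider the bounded function
\[
\mathcal E(t):=\langle\psi_t,H_\at\psi_t\rangle+2\lambda^2\Im X^1(t).
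\]
We differentiate it using (\ref{duhamel}) and (\ref{pull}). The boundary term of the integral vanishes, since $\sum\mathcal C_v(0)_{jl}Q_jQ_l$ is self--adjoint. Thus
\[
\mathcal E'(t)=\lambda\langle\psi_t,i[V,H_\at]\psi_t\rangle+2\lambda\Re\sum_j\langle i[H_\at+\lambda V,Q_j]\psi_t,a(g_j)\psi_t\rangle-2\lambda^2\Re X^\nu(t).
\]
In the middle term, the part containing $H_\at$ cancels the first term. The part containing $V$ is $\lambda^2$ times the expectation of
\[
\sum_{j,l}i[Q_l,Q_j]\big(\Phi(g_l)a(g_j)+a^*(g_j)\Phi(g_l)\big).
\]
This vanishes because the bracket of field operators is symmetric in $j$ and $l$. Hence $\mathcal E'=-2\lambda^2\Re X^\nu$, which converges by (\ref{flux}). As $\mathcal E$ is bounded, the limit is zero. This is (\ref{energy}).
\end{proof}

\begin{corollary}[The atom at rest]\label{rest}\mbox{}\newline
One has $S_0(x)=0$ for $x\leq0$, and $\chi_\lambda=2\int_0^\infty x^{-1}\Re S_0(x)\,\dd x$. In particular, $\chi_\lambda$ is real, symmetric and nonnegative.
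\end{corollary}

\begin{proof}
At $v=0$, (\ref{energy}) reads $\int_0^\infty\omega\,\bar J(\omega):S_0(-\omega)\,\dd\omega=0$. Assumption \ref{ohmic} (c) and continuity give the first claim. For $y>0$,
\[
-2\int_0^\infty\e^{-yt}\Im G_0(t)\,\dd t=2\int_0^\infty\frac{x\Re S_0(x)-y\Im S_0(x)}{x^2+y^2}\,\dd x .
\]
Let $y\searrow0$. The term with $\Im S_0$ tends to zero because $S_0(0)=0$. The other term converges monotonically, as a quadratic form.
\end{proof}

\subsection{The tail of the atomic correlations}\label{stail}

In this subsection and the next, $\lambda$ is fixed, constants may depend on it, and $\chi:=\chi_\lambda$.

\begin{proposition}[Correlations at times of order $1/v$]\label{tail}\mbox{}\newline
For every $\tau\neq0$,
\[
\lim_{v\searrow0}v^{-2}\Big(G_v(\tau/v)-\lambda^2\chi\,\mathcal C_v(\tau/v)\,\chi\Big)=0 .
\]
\end{proposition}

\begin{proof}
Taking adjoints, we may assume $\tau>0$. Let $t:=\tau/v$ and $L:=\sqrt t$, with $v$ so small that $L$ is large. Split $r_v=r_<+r_>$, where $r_<:=r_v\mathbf 1_{[0,L]}$. Put
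\[
x:=(\mathsf Q_i,t),\qquad y:=(\mathsf Q_l,0),\qquad Z(\zeta):=\langle x;y\rangle_{r_<+\zeta r_>} ,
\]
so that $Z(1)=G_v(t)_{il}$.\smallskip

\noindent\textbf{1.} We first show that only diagrams with one long chord matter. By (\ref{remainder}), $\|r_>\|_1\leq A_0/L$. So $Z$ is analytic on the disc $|\zeta|\leq\delta L/(4A_0)$. There the kernel is bounded by $CL(1+s)^{-2}$, and Proposition \ref{cluster} (i) gives $|Z(\zeta)|\leq CLt^{-2}$. By Cauchy's estimate,
\[
|Z(1)-Z(0)-Z'(0)|\leq CL^{-1}t^{-2}.
\]
Proposition \ref{cluster} (ii) gives $|Z(0)|\leq C\e^{-L/3}$. Hence $Z(1)=Z'(0)+o(t^{-2})$.\smallskip

\noindent\textbf{2.} Denote the ends of a chord $\mathfrak c$ by $D=(\mathsf D_j,u)$ and $E=(\mathsf E_a,s)$. In this step, all brackets refer to the kernel $r_<$. By (P2),
\[
Z'(0)=\lambda^2\int r_>(\mathfrak c)\Big(\langle xyDE\rangle-\langle xDE\rangle\langle y\rangle-\langle x\rangle\langle yDE\rangle\Big)\dd\mathfrak c .
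\]
By (P1), $\langle D\rangle=\langle DE\rangle=0$. In terms of cumulants, the parenthesis therefore equals
\[
\langle x;y;D;E\rangle+\langle x;y;D\rangle\langle E\rangle+\langle x;E\rangle\langle y;D\rangle+\langle x;D\rangle\langle E;y\rangle .
\]
By Proposition \ref{cluster} (ii), the first two terms are bounded by $C\e^{-\max\{t,|u|\}/(3L)}$. The third vanishes unless $s<u<0$, and then obeys the same bound. Integrating first over $s$ and then over $u$, these three terms contribute $O(t\,\e^{-L/3})$.

The last term is bounded by $C\e^{-(|u-t|+|s|)/(3L)}$. Up to an error $o(t^{-2})$, we may restrict it to the region $|u-t|,|s|\leq t/4$, where $r_>(\mathfrak c)=r_v(\mathfrak c)$. Replacing $u$ with $t+u$, we obtain
\[
G_v(t)_{il}=\lambda^2\sum_{j,a}\iint_{|u|,|s|\leq t/4}(r_v)_{ja}(t+u-s)\,\langle(\mathsf Q_i,0);(\mathsf D_j,u)\rangle\,\langle(\mathsf E_a,s);(\mathsf Q_l,0)\rangle\,\dd u\,\dd s+o(t^{-2}).
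\]

\noindent\textbf{3.} After multiplication by $v^{-2}$, the integrand is bounded by $C\tau^{-2}(1+|u|)^{-2}(1+|s|)^{-2}$, by (\ref{remainder}) and Proposition \ref{cluster} (i). Since $r_<\to r_0$ in $L^1$, the brackets converge to those with kernel $r_0$. By Lemma \ref{free} and the exponential decay of $\xi^{\rm ref}$, the factor $v^{-2}(r_v)_{ja}(t+u-s)$ tends to $\mathcal C_\infty(\tau)_{jn}$ for $a=(n,+)$, and to its conjugate for $a=(n,-)$.

It remains to integrate the limiting brackets. We identify them by Proposition \ref{steady} at $v=0$, and use $\int_\R G_0=2\pi S_0(0)=0$:
\begin{align*}
\int\langle(\mathsf Q_i,0);(\mathsf D_j,u)\rangle_{r_0}\dd u&=2\int_0^\infty\Im G_0(s)_{ij}\,\dd s=-\chi_{ij},\\
\int\langle(\mathsf E_{(n,-)},s);(\mathsf Q_l,0)\rangle_{r_0}\dd s&=i\int_\R G_0(s)_{nl}\,\dd s=0,\\
\int\langle(\mathsf E_{(n,+)},s);(\mathsf Q_l,0)\rangle_{r_0}\dd s&=-i\int_0^\infty\big(G_0(s)_{nl}+G_0(s)_{ln}\big)\dd s=-\chi_{ln}.
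\end{align*}
The last equality uses $\int_0^\infty(G_0)_{nl}=-\int_{-\infty}^0(G_0)_{nl}=-\int_0^\infty\overline{(G_0)_{ln}}$. Thus $v^{-2}G_v(\tau/v)\to\lambda^2\chi\,\mathcal C_\infty(\tau)\chi$, which is the claim by Lemma \ref{free}.
\end{proof}

\subsection{The power spectrum at frequencies of order $v$}

Define the rescaled quantities
\[
\sigma_v(x):=\frac{S_v(vx)}{v},\qquad
\mathcal J_v(x):=\frac1v\int J(v(x+k),k)\,\dd k,\qquad
\mathcal K_v(x):=\frac1v\int k\,J(v(x+k),k)\,\dd k .
\]
The function $J(\cdot,k)$ is Lipschitz on $\R$ with constant $C\e^{-c|k|}$, and it vanishes on $(-\infty,0]$. Hence, as $v\searrow0$,
\begin{equation}\label{JKlim}
\mathcal J_v(x)\to\mathcal J(x):=\int(x+k)_+W(k)\,\dd k,\qquad\mathcal K_v(x)\to\mathcal K(x):=\int k(x+k)_+W(k)\,\dd k,
\end{equation}
and
\begin{equation}\label{JKup}
\|\mathcal J_v(x)\|+\|\mathcal K_v(x)\|\leq
\begin{cases}C(1+x),&x\geq0,\\ C\e^{-c|x|},&x\leq0.\end{cases}
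\end{equation}
Moreover, $\|\mathcal J_v(x)-\bar J(vx)/v\|\leq C$, and $\bar J(\omega)\geq c\omega\mathbf 1$ on $(0,1]$ by Assumption \ref{ohmic} (c). So there is $R_0\geq1$ such that
\begin{equation}\label{Jlow}
\mathcal J_v(x)\geq cx\mathbf 1\qquad\text{for }R_0\leq x\leq1/v .
\end{equation}
In these variables, the energy balance (\ref{energy}) becomes
\begin{equation}\label{I}
I_v:=\int_0^\infty x\,\mathcal J_v(x):\sigma_v(-x)\,\dd x=\int_0^\infty x\,\mathcal J_v(-x):\sigma_v(x)\,\dd x .
\end{equation}

\begin{proposition}[Low--frequency spectrum]\label{spectrum}\mbox{}\newline
For small $v>0$, one has $I_v\leq C$ and $\Tr\sigma_v(x)\leq C(1+|x|)$ on $\R$. For every $x\in\R$,
\[
\lim_{v\searrow0}\sigma_v(x)=\lambda^2\chi\,\mathcal J(x)\,\chi .
\]
\end{proposition}

\begin{proof}
For all $x,y\in\R$,
\begin{equation}\label{second}
\sigma_v(x)+\sigma_v(-2y-x)-2\sigma_v(-y)=\frac1\pi\int_\R\e^{-iy\tau}\big(\cos((x+y)\tau)-1\big)\,v^{-2}G_v(\tau/v)\,\dd\tau .
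\end{equation}
By (\ref{Gbound}), $\|v^{-2}G_v(\tau/v)\|\leq C\tau^{-2}$. So the right--hand side has norm at most $C|x+y|$. For $R\geq R_0$, let
\[
\bar\sigma_v(R):=\frac1R\int_R^{5R}\Tr\sigma_v(-y)\,\dd y<\infty .
\]
Drop the nonnegative matrix $\sigma_v(-2y-x)$ from (\ref{second}) and average over $y\in[R,2R]$. This gives
\begin{equation}\label{apriori}
\Tr\sigma_v(x)\leq2\bar\sigma_v(R)+C(|x|+R).
\end{equation}
We bound the first integral in (\ref{I}) from below by (\ref{Jlow}), and the second from above by (\ref{JKup}) and (\ref{apriori}). For $R_0\leq R\leq1/(5v)$, the result is
\[
cR^3\bar\sigma_v(R)\leq I_v\leq C_1(\bar\sigma_v(R)+R),
\]
with $c$ and $C_1$ independent of $R$. Fix $R_1\geq R_0$ with $cR_1^3\geq2C_1$. Then $\bar\sigma_v(R_1)\leq R_1$ for small $v$. This proves the two bounds of the proposition, and also
\begin{equation}\label{farleft}
\bar\sigma_v(R)\leq CR^{-3}\qquad\text{for }R_0\leq R\leq1/(5v).
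\end{equation}

Identity (\ref{second}) also holds with $(\mathcal J_v,\mathcal C_v)$ in place of $(\sigma_v,G_v)$. Let $\theta_v:=\sigma_v-\lambda^2\chi\mathcal J_v\chi$. By Proposition \ref{tail} and dominated convergence,
\[
\theta_v(x)+\theta_v(-2y-x)-2\theta_v(-y)\to0,
\]
uniformly for $x,y$ in bounded sets. Fix $x$ and $R\geq\max\{|x|,R_0\}$, and average over $y\in[R,2R]$. Both $y$ and $2y+x$ lie in $[R,5R]$. So (\ref{farleft}) and (\ref{JKup}) give
\[
\limsup_{v\searrow0}\|\theta_v(x)\|\leq CR^{-3}+C\e^{-cR}.
\]
Let $R\to\infty$ and use (\ref{JKlim}).
\end{proof}

\subsection{The polarizability at small coupling}\label{spol}

\begin{proposition}[Dressed and bare polarizabilities]\label{polar}\mbox{}\newline
As $\lambda\to0$, $\chi_\lambda\to\chi_\at$.
\end{proposition}

\begin{proof}
In this proof $v=0$, and constants do not depend on $\lambda$. We write $H=H_{\rm free}+\lambda V$ with $H_{\rm free}:=H_\at+\dd\Gamma(\omega)$, and $\bar q_j:=\langle\varphi_0,Q_j\varphi_0\rangle$.\smallskip

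\noindent\textbf{1.} Since $\omega^{-1/2}g_j\in\mathfrak h$, we have $\|a(g_j)\psi\|\leq C\|H_{\rm free}^{1/2}\psi\|$. Thus $H$ is self--adjoint on $\mathrm{Dom}(H_{\rm free})$, its ground state energy $E_\lambda$ is finite and nonpositive, and
\[
H_{\rm free}\leq2(H-E_\lambda)+C\lambda^2 .
\]
For $\eta\geq\lambda^2$, the projection $\mathbf 1_\eta:=\mathbf 1[H-E_\lambda\leq\eta]$ therefore satisfies
\begin{equation}\label{lowenergy}
\|\pi^\perp\mathbf 1_\eta\|+\|a(g_j)\mathbf 1_\eta\|\leq C\sqrt\eta .
\end{equation}
The part of $Q_j$ that is off--diagonal with respect to $\pi^\perp$ equals $i[H_\at,Y_j]$ for some matrix $Y_j$. So
\[
Q_j-\bar q_j=\pi^\perp(Q_j-\bar q_j)\pi^\perp+i[H-E_\lambda,Y_j]-i\lambda\sum_l[Q_l,Y_j]\Phi(g_l).
\]
By (\ref{lowenergy}), it follows that $\|\mathbf 1_\eta(Q_j-\bar q_j)\mathbf 1_\eta\|\leq C\eta$.

By Proposition \ref{steady}, we may compute $G_0$ from a unit vector $\psi\in\mathrm{ran}\,\mathbf 1_{\lambda^2}$. Fix a Schwartz function $f$ such that $\hat f(x):=\int\e^{ixt}f(t)\dd t$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The operator $O:=\int\eta f(\eta t)(Q_j(t)-\bar q_j)\dd t$ changes the energy by at most $2\eta$. Hence $O\psi_s=\mathbf 1_{3\eta}O\mathbf 1_{3\eta}\psi_s$ has norm at most $C\eta$. On the other hand, $\lim_{s\to\infty}\|O\psi_s\|^2\geq\int|\hat f(x/\eta)|^2S_0(x)_{jj}\dd x$. We conclude that
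\begin{equation}\label{mass}
\int_0^\eta\Tr S_0(x)\,\dd x\leq C(\eta+\lambda^2)^2\qquad\text{for all }\eta>0 .
\end{equation}

\noindent\textbf{2.} For $x>0$, Corollary \ref{rest} gives $S_0(0)=S_0(-x)=S_0(-2x)=0$. With (\ref{Gbound}), we get
\[
\|S_0(x)\|=\frac1{2\pi}\Big\|\int_\R\e^{ixt}(1-\e^{-ixt})^3G_0(t)\,\dd t\Big\|\leq C\big(x^3\lambda^{-8}+x\lambda^{-2}\big).
\]
We use this bound for $x\leq|\lambda|^3$. For $x\geq|\lambda|^3$ we integrate by parts and use (\ref{mass}). Altogether,
\begin{equation}\label{unifint}
\int_0^\eta x^{-1}\Tr S_0(x)\,\dd x\leq C(\eta+|\lambda|)\qquad(\eta\geq\lambda^2).
\end{equation}

\noindent\textbf{3.} For the same $\psi$, (\ref{lowenergy}) gives $\|\Phi(g_j)\psi_s\|\leq C$ and $\|\pi^\perp\psi_s\|\leq C|\lambda|$ for all $s$. Duhamel's formula (\ref{duhamel}), which also holds on $\mathrm{Dom}(H)$, then yields
\[
G_0(t)_{jl}=\langle\pi^\perp Q_j\varphi_0,\e^{-itH_\at}\pi^\perp Q_l\varphi_0\rangle+O(|\lambda|(1+|t|)).
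\]
So the measures $S_0(x)\dd x$, whose masses are bounded, converge vaguely to the spectral measure of $H_\at$ in the vectors $\pi^\perp Q_j\varphi_0$. The function $1/x$ vanishes at infinity, and (\ref{unifint}) controls it near zero. We may therefore pass to the limit in Corollary \ref{rest}, which gives (\ref{bare}).
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{dichotomy}}\label{sfinal}

\noindent\textbf{1.} By (\ref{energy}), the second integral in (\ref{force}) equals $v^{-1}\int\omega\,J(\omega,k):S_v(vk-\omega)\,\dd\omega\,\dd k\geq0$. Hence $F(v)\leq0$. The rest of Assertion (i) is contained in Proposition \ref{steady}, the remarks following it, and Lemma \ref{balance}.\smallskip

\noindent\textbf{2.} The substitution $\omega=v(x+k)$ turns the second term of (\ref{force}) into
\begin{equation}\label{fluct}
-2\pi\lambda^2v^3\int_\R\mathcal K_v(x):\sigma_v(-x)\,\dd x .
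\end{equation}
Fix $R\geq R_0$ and split the integral into three ranges.

On $(-\infty,R]$, Proposition \ref{spectrum}, (\ref{JKlim}) and (\ref{JKup}) allow us to pass to the limit $v\searrow0$ by dominated convergence.

On $[R,1/v]$, (\ref{JKup}) and (\ref{Jlow}) bound the modulus of the integrand by $C\,\mathcal J_v(x):\sigma_v(-x)$. This range contributes at most $CI_v/R\leq C/R$.

On $[1/v,\infty)$, split the integral defining $\mathcal K_v$ at $|k|=v^{-1/2}$. Since $J\geq0$,
\[
\pm\mathcal K_v(x)\leq v^{-1/2}\mathcal J_v(x)+Cv^{-1}\e^{-c/\sqrt v}\,\mathbf 1 .
\]
As $x\geq1/v$ and $\int\Tr\sigma_v\leq Cv^{-2}$, this range contributes at most $v^{1/2}I_v+Cv^{-3}\e^{-c/\sqrt v}$, which tends to zero.

Let $v\searrow0$ and then $R\to\infty$. With $\Theta(k,k'):=\Tr(W(k)^T\chi_\lambda W(k')\chi_\lambda)\geq0$, the integral in (\ref{fluct}) converges to
\[
\lambda^2\int k\,(x+k)_+(k'-x)_+\,\Theta(k,k')\,\dd x\,\dd k\,\dd k'=\frac{\lambda^2}{6}\int k\,(k+k')_+^3\,\Theta(k,k')\,\dd k\,\dd k' .
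\]
The symmetry of $\chi_\lambda$ and Assumption \ref{ohmic} (b) give $\Theta(k,k')=\Theta(k',k)=\Theta(-k,-k')$. We may thus replace $k(k+k')_+^3$ with $(k+k')^4/4$. So (\ref{fluct}) equals $-\lambda^4\Lambda(\chi_\lambda)v^3+o(v^3)$, which proves Assertion (ii).\smallskip

\noindent\textbf{3.} If $\Lambda(\chi_\lambda)=0$, then $\Theta=0$ almost everywhere. Integrating gives $\Tr((\bar W^{1/2}\chi_\lambda\bar W^{1/2})^2)=0$, and hence $\chi_\lambda=0$. After decreasing $\lambda_0$, this is excluded by Proposition \ref{polar}, because $\chi_\at\neq0$. Together with Corollary \ref{rest}, this proves Assertion (iii).\smallskip

\noindent\textbf{4.} For Corollary \ref{dichotomy}, divide (\ref{law}) by $v$. Dominated convergence, $m_v\to m_0$ and Assumption \ref{ohmic} (b) give the first limit. Since $\bar W>0$, it vanishes only for $m_0=0$.

If the atom is inversion symmetric, the tensor product of the inversion with $(-1)^{\mathrm N}$ commutes with the dynamics and reverses the sign of each $Q_j$. As $m_v$ does not depend on the initial state, $m_v=-m_v=0$. The second limit now follows from (\ref{law}).\hfill$\Box$

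\section{Appendix}\label{appendix}

\noindent\textbf{1.} We recall the standard construction of the dynamics, see for instance \cite{DD}. One has $\|\Phi(f)(\mathrm N+1)^{-1/2}\|\leq2\|f\|$, and the free dynamics preserves $\mathrm N$. On a unit vector with at most $n_0$ bosons, the $n$th term of the Dyson series therefore has norm at most $(C|\lambda t|)^n\sqrt{(n+n_0)!}/n!$. The sum extends to a unitary propagator that preserves $\mathrm{Dom}(\mathrm N^{1/2})$. The same is true along any continuous lateral trajectory.

For $\psi\in\mathrm{Dom}(\mathrm N^{1/2})$, $f\in\mathfrak h$ and any $d\times d$ matrix $Y$, with $Y^\at(t):=\e^{itH_\at}Y\e^{-itH_\at}$,
\begin{align}
\e^{itH_v}a(f)\psi_t&=a(\e^{it\nu}f)\psi-i\lambda\sum_l\int_0^t\langle f,\e^{-i(t-s)\nu}g_l\rangle\,Q_l(s)\psi\,\dd s,\label{pull}\\
\e^{itH_v}Y\psi_t&=Y^\at(t)\psi+i\lambda\int_0^t\e^{isH_v}[V,Y^\at(t-s)]\psi_s\,\dd s .\label{duhamel}
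\end{align}
The same factorial estimate applies to the iterated Duhamel formula for $T(t)$, because $\e^{t\mathcal G_0}$ is a contraction that preserves the number of auxiliary bosons. This justifies the Dyson series in $\mathcal V$ used for Proposition \ref{steady}.\smallskip

\noindent\textbf{2.} We used the following result of analytic perturbation theory \cite[Sections II.2.2 and VII.1.3]{Kato}. Let $\mathcal G_0+\lambda\mathcal V$ be a holomorphic family of type A. Let $\zeta_0$ be an isolated semisimple eigenvalue of $\mathcal G_0$ of finite multiplicity, with Riesz projection $\Pi$, and suppose that $\Pi\mathcal V\Pi=0$. Then the Riesz projection $\Pi(\lambda)$ of the perturbed group of eigenvalues is analytic near $\lambda=0$, and
\begin{equation}\label{kato}
(\mathcal G_0+\lambda\mathcal V-\zeta_0)\Pi(\lambda)=\lambda^2\,\Pi\mathcal V(\zeta_0-\mathcal G_0)^{-1}\mathcal V\Pi+O(\lambda^3).
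\end{equation}
The inverse is taken on $\mathrm{ran}(1-\Pi)$.\smallskip

\noindent\textbf{3.} We finally verify (\ref{halfspace}). Let $\vartheta$ be the angle between $\mathbf k$ and $\mathbf k'$. For the form factors (\ref{example}),
\[
\Lambda(\mathbf 1)=\frac{\pi}{12}\,\frac{\mathrm R_1^2}{4\pi^4}\int(k+k')^4\,|\mathbf k||\mathbf k'|\,(1-\cos\vartheta)^2\,\e^{-2z(|\mathbf k|+|\mathbf k'|)}\,\dd^2\mathbf k\,\dd^2\mathbf k' .
\]
Averaging over simultaneous rotations replaces $(k+k')^4$ with $\frac38|\mathbf k+\mathbf k'|^4$. With $x=|\mathbf k|$ and $y=|\mathbf k'|$, the average of $|\mathbf k+\mathbf k'|^4(1-\cos\vartheta)^2$ over $\vartheta$ is
\[
\tfrac32(x^2+y^2)^2-4xy(x^2+y^2)+\tfrac72x^2y^2 .
\]
Its integral against $x^2y^2\e^{-2z(x+y)}\dd x\,\dd y$ equals $(6048-5760+2016)(2z)^{-10}=2304\,(2z)^{-10}$. Therefore
\[
\Lambda(\mathbf 1)=\frac{\pi}{12}\cdot\frac{\mathrm R_1^2}{4\pi^4}\cdot4\pi^2\cdot\frac38\cdot\frac{2304}{(2z)^{10}}=\frac{9\,\mathrm R_1^2}{128\,\pi z^{10}} .
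\]
Since $\Lambda$ is a quadratic form, (\ref{halfspace}) follows from Corollary \ref{dichotomy} and Theorem \ref{main} (iii).

\begin{thebibliography}{99}

\bibitem{Barton} G. Barton, On van der Waals friction. II: Between atom and half--space, \emph{New J. Phys.} \textbf{12} (2010) 113045.

\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Characterization of the quasi--stationary state of an impurity driven by monochromatic light II: Microscopic foundations, \emph{Ann. Henri Poincar\'e} \textbf{16} (2015) 1429.

\bibitem{Davies} E. B. Davies, Markovian master equations, \emph{Commun. Math. Phys.} \textbf{39} (1974) 91.

\bibitem{DD} J. Derezi\'nski and W. De Roeck, Extended weak coupling limit for Pauli--Fierz operators, \emph{Commun. Math. Phys.} \textbf{279} (2008) 1.

\bibitem{DK1} W. De Roeck and A. Kupiainen, `Return to equilibrium' for weakly coupled quantum systems: a simple polymer expansion, \emph{Commun. Math. Phys.} \textbf{305} (2011) 797; arXiv:1005.1080.

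\bibitem{DK2} W. De Roeck and A. Kupiainen, Approach to ground state and time--independent photon bound for massless spin--boson models, \emph{Ann. Henri Poincar\'e} \textbf{14} (2013) 253; arXiv:1109.5582.

\bibitem{IBD} F. Intravaia, R. O. Behunin and D. A. R. Dalvit, Quantum friction and fluctuation theorems, \emph{Phys. Rev. A} \textbf{89} (2014) 050101(R); arXiv:1308.0712.

\bibitem{LTE} F. Intravaia, R. O. Behunin, C. Henkel, K. Busch and D. A. R. Dalvit, Failure of local thermal equilibrium in quantum friction, \emph{Phys. Rev. Lett.} \textbf{117} (2016) 100402; arXiv:1604.06405.

\bibitem{Launch} F. Intravaia, V. E. Mkrtchian, S. Y. Buhmann, S. Scheel, D. A. R. Dalvit and C. Henkel, Friction forces on atoms after acceleration, \emph{J. Phys.: Condens. Matter} \textbf{27} (2015) 214020; arXiv:1502.01117.

\bibitem{Rolling} F. Intravaia, M. Oelschl\"ager, D. Reiche, D. A. R. Dalvit and K. Busch, Quantum rolling friction, \emph{Phys. Rev. Lett.} \textbf{123} (2019) 120401; arXiv:1809.05915.

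\bibitem{JP} V. Jak\v{s}i\'c and C.-A. Pillet, On a model for quantum friction II. Fermi's golden rule and dynamics at positive temperature, \emph{Commun. Math. Phys.} \textbf{176} (1996) 619.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Milonni} P. W. Milonni, Velocity dependence of the quantum friction force on an atom near a dielectric surface, arXiv:1309.1490.

\bibitem{Pendry} J. B. Pendry, Shearing the vacuum -- quantum friction, \emph{J. Phys.: Condens. Matter} \textbf{9} (1997) 10301.

\bibitem{Micro} P. H. Pereira, F. Impens, C. Farina, P. A. Maia Neto and R. de Melo e Souza, Microscopic quantum friction, arXiv:2601.13265.

\bibitem{Review} D. Reiche, F. Intravaia and K. Busch, Wading through the void: Exploring quantum friction and nonequilibrium fluctuations, \emph{APL Photonics} \textbf{7} (2022) 030902; arXiv:2112.12195.

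\bibitem{Thermo} D. Reiche, F. Intravaia, J.-T. Hsiang, K. Busch and B.-L. Hu, Nonequilibrium thermodynamics of quantum friction, \emph{Phys. Rev. A} \textbf{102} (2020) 050203(R); arXiv:2007.04857.

\bibitem{SW} M. Sassetti and U. Weiss, Universality in the dissipative two--state system, \emph{Phys. Rev. Lett.} \textbf{65} (1990) 2262.

\bibitem{SB} S. Scheel and S. Y. Buhmann, Casimir--Polder forces on moving atoms, \emph{Phys. Rev. A} \textbf{80} (2009) 042902; arXiv:0907.4700.

\bibitem{TK} Y. Tanimura and R. Kubo, Time evolution of a quantum system in contact with a nearly Gaussian--Markoffian noise bath, \emph{J. Phys. Soc. Jpn.} \textbf{58} (1989) 101.

\end{thebibliography}

\end{document}
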